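\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\bT}{\overline T}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Front fluctuations for the facilitated exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
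We determine the non-stationary fluctuations of the totally asymmetric Facilitated Exclusion Process (FEP) when an active region invades a frozen one. Given the initial configuration, the time the front needs to cover a distance of order $N$ has GUE or GSE Tracy--Widom fluctuations of order $N^{1/3}$, or Gaussian fluctuations of order $N^{3/8}$, according to the shape of the frozen profile. In the Gaussian regime the front is ahead of its hydrodynamic position by an amount of order $\sqrt N$, with a universal constant defined from the directed landscape. As a consequence, the central limit theorem for the density, which we prove at the regular points of any smooth profile that is supercritical far to the left, is in general not centered at the hydrodynamic limit. The proofs map the FEP to last passage percolation above a wall.
\end{abstract}

\maketitle

\section{Introduction}

The facilitated exclusion process (FEP) originates in \cite{RPV} as a lattice gas with a conserved density and an absorbing phase transition. A particle may move to an empty site only with the help of a neighboring particle. In dimension one the critical density is $1/2$: sparser regions freeze, while denser regions stay active and invade the frozen ones. At the macroscopic scale the invasion is described by a Stefan problem, which is parabolic for symmetric jumps \cite{BESS,BES} and hyperbolic for asymmetric jumps \cite{ESZ}.

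Fluctuations are much less understood. Erignoux and Zhao \cite{EZ} derived them for the stationary process, which has no frozen region. They showed that in the totally asymmetric case the fluctuations are simply carried along characteristics, and they left the non-stationary problem open. In the presence of a front, the asymmetric results we know of concern a dense half-line facing an \emph{empty} one. For this initial state, Baik, Barraquand, Corwin and Suidan \cite{BBCS1,BBCS2} found GSE Tracy--Widom fluctuations from exact formulas. No such formulas are available when the invaded region contains particles.

In this article we treat the totally asymmetric FEP with general profiles. With $N$ the scaling parameter, we prove the following.
\begin{enumerate}[(i)]
\item If the frozen density decreases ahead of the front, the front has GUE fluctuations of order $N^{1/3}$.
\item If the frozen density is constant, the front has GSE fluctuations of order $N^{1/3}$. This holds for every density in $[0,1/2)$, and for periodic as well as typical random frozen configurations.
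\item If the frozen density increases, the front has Gaussian fluctuations of order $N^{3/8}$, and it is ahead of its hydrodynamic position by an amount of order $\sqrt N$.
\item Started from a product measure with a smooth profile, the density satisfies a central limit theorem at regular points. The limit has a \emph{non-zero mean} wherever the backward characteristic has travelled along a front of type (iii).
\end{enumerate}
Item (iv) shows that the picture of \cite{EZ} does not extend out of equilibrium. For the simple exclusion process, the dynamical noise is of order $N^{1/3}$ and is invisible in the central limit theorem \cite{Rez,Sep}. For the FEP it accumulates along the front and reaches exactly the order $\sqrt N$.

\medskip

The proofs rest on the following ideas.
\begin{itemize}
\item Any initial configuration turns the FEP into last passage percolation above a wall, which slopes upwards in the frozen regions. We prove that passage times between two points \emph{on} the wall have a scaling limit that depends neither on its slope nor on its roughness. The solvable case then identifies the limit in (ii).
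\item In case (iii) the wall is concave, and geodesics are pressed against it. Over $n$ columns the wall bends by $n^2/N$, which matches the wandering $n^{2/3}$ of geodesics when $n=N^{3/4}$. We show that the passage time is additive along the wall up to an error of order $N^{1/4}$ per cut, whatever the lengths of the pieces. It therefore behaves as a sum of $N^{1/4}$ independent terms of size $N^{1/4}$. We then show that their limiting mean is strictly negative and their limiting variance strictly positive.
\end{itemize}
Our results are restricted to totally asymmetric jumps and to non-degenerate characteristics. The two universal constants are defined as limits, and we do not know their numerical values.

\subsection{Related references.} For the simple exclusion process, fluctuations along characteristics were obtained in \cite{FF} in equilibrium and in \cite{Rez,Sep} out of equilibrium. Our treatment of the initial noise follows the variational method of the last two papers. The weakly asymmetric FEP with step initial state converges to the KPZ equation on a half-line \cite{BBS}. Recent work on the FEP includes the subcritical freezing time \cite{BEKL} and the recurrent structure in higher dimensions \cite{KLS}. For non-equilibrium fluctuations of gradient exclusion processes in the diffusive scaling, see \cite{LS}.

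Constrained last passage percolation has been studied in other geometries. The scales $N^{3/4}$ and $N^{1/2}$ were found in \cite{BGH} for paths forced to enclose a large area. Gaussian fluctuations for paths confined to a thin strip were proved in \cite{CD,DJP}, and our dyadic splitting into blocks is of the kind used in \cite{CD}. The extension of endpoints and the dyadic chaining in Appendix \ref{app} go back to \cite{BSS}. A different notion of wall, which blocks the leading particle of an exclusion process, is studied in \cite{BBF}.

\subsection{Outline of the paper.} Section \ref{sec:results} defines the process and states our main results, Theorems \ref{thm:front} and \ref{thm:clt}. Section \ref{sec:mapping} describes the mapping to last passage percolation and states two propositions on passage times along the wall. The theorems are deduced from them in Section \ref{sec:proofs}, and the propositions are proved in Section \ref{sec:wall}. Appendix \ref{app} contains two auxiliary estimates.

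\subsection{General notations.} We set $\ell:=N^{3/4}$ and omit integer parts. The positive constants $c,C$ may change from line to line. They depend on the macroscopic data, but neither on $N$, which is always large, nor on the microscopic initial configuration. The letter $Y$, with any decoration, denotes a non-negative random variable with $\E e^{cY}\leq C$. We write $\|\cdot\|_r$ for the $L^r$ norm, $r\geq2$, and $\Rightarrow$ for convergence in law. The two models correspond as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
FEP & Last passage percolation\\
\hline
Hole number $i$ & Column $i$\\
Arrival of hole $i$ at site $2i-j$ & Cell $(i,j)$\\
Initial configuration, initial profile & Wall $b$, macroscopic wall $\beta$\\
Density below $1/2$ & $\beta'>0$\\
Increasing density & $\beta''<0$\\
\hline
\end{tabular}
\end{center}

\section{Notation and results}\label{sec:results}

\subsection{Facilitated exclusion process}
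The totally asymmetric FEP is the Markov process $\eta(t)$ on $\{0,1\}^{\Z}$ in which each pattern $110$ becomes $101$ at rate one. Empty sites are called \emph{holes}. They move to the left and keep their order. We denote by $X_i(t)$ the position of hole $i$, where labels increase from left to right and $X_1(0)$ is the first positive empty site. The initial configuration is encoded by the \emph{wall}
\[b(i):=2i-X_i(0).\]
In a region of density $\rho$, the wall has slope $(1-2\rho)/(1-\rho)$. The initial configuration depends on $N$, and we write
\begin{equation}\label{eq:wall}
b(i)=N\beta(i/N)+e(i),
\end{equation}
where $\beta$ is a fixed $C^2$ function. On the range of labels under consideration, the remainder will satisfy
\begin{equation}\label{eq:H}
|e(i)-e(i')|\leq N^{1/100}|i-i'|^{1/2}.
\end{equation}
This holds for periodic configurations. By Hoeffding's inequality, it also holds with probability tending to one for the random configurations considered below.

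\subsection{Macroscopic quantities}
For $a,a'\geq0$ and $m>0$, define
\begin{gather*}
\gamma(a,a'):=(\sqrt a+\sqrt{a'})^2,\qquad q(m):=1+\sqrt m,\qquad p(m):=1+1/\sqrt m,\\
\Lambda_m(a,a'):=q(m)a+p(m)a',\qquad \sigma(m):=m^{-1/6}q(m)^{4/3},\qquad w(m):=2m^{2/3}q(m)^{2/3}.
\end{gather*}
The linear form $\Lambda_m$ is tangent to $\gamma$ in the direction $(1,m)$:
\begin{equation}\label{eq:tangent}
\Lambda_m(a,a')-\gamma(a,a')=m^{-1/2}\big(\sqrt{ma}-\sqrt{a'}\big)^2 .
\end{equation}

\begin{definition}[Strings]
Let $y_0<y$ and $\phi\geq\beta(y)$. The \emph{string} from $y_0$ to $(y,\phi)$ is the least concave function $f$ on $[y_0,y]$ with $f\geq\beta$ and $f(y)\geq\phi$. It is \emph{non-degenerate} if $f'>0$ on $[y_0,y]$, and $\beta''<0$ at every point where $f=\beta$ and $f'=\beta'$.
\end{definition}

A string is $C^1$, and it is affine off the set $\{f=\beta\}$. Its points of tangency with $\beta$ in an interval of strict concavity of $\beta$ form an interval. By compactness, a non-degenerate string thus consists of finitely many \emph{arcs}, on which $f=\beta$, joined by affine pieces. We set
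\[\cA(f):=\int_{y_0}^y\gamma(1,f'),\qquad \kappa(f):=\int_{y_0}^y p(f')|f''|^{1/2},\qquad \nu(f):=\int_{y_0}^y p(f')q(f')^{3/2}|f''|^{1/4}.\]

\subsection{The directed landscape above a parabola}
Let $\cL(x,u;x',u')$ be the directed landscape \cite{DOV}. It is continuous, superadditive, stationary in space and time, and independent over disjoint time intervals. The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law. For each $v\in\R$, the law of $\cL$ is invariant under the shear
\begin{equation}\label{eq:shear}
\cL\ \longmapsto\ \cL(x+vu,u;x'+vu',u')+2v(x'-x)+v^2(u'-u).
\end{equation}
For $\theta\geq0$, $\alpha>0$ and $k\geq1$, let
\[U_k(\theta,\alpha):=\sup\Big\{\sum_{r=1}^k\cL\big(x_{r-1},\tfrac{r-1}k;x_r,\tfrac rk\big)\;:\;x_0=x_k=0,\ \ x_r\geq\theta\tfrac rk\big(1-\tfrac rk\big)-\alpha\Big\}.\]
This quantity decreases when $\alpha$ decreases or $k$ is replaced by a multiple. We define the passage time above the parabola $\theta u(1-u)$ as $\cL_\theta:=\inf_{k,\alpha}U_k(\theta,\alpha)$.

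\begin{proposition}[Universal constants]\label{prop:constants}
The following limits exist and belong to $(0,\infty)$:
\[\fc:=-\lim_{\theta\to\infty}\frac{\E\cL_\theta+\theta^2/3}{2\sqrt\theta},\qquad \fv:=\lim_{\theta\to\infty}\frac{\Var\cL_\theta}{\sqrt2\,\theta^{1/4}}.\]
\end{proposition}

\subsection{Fluctuations of the front}
Assume first that all sites $x\leq0$ are occupied, that site $1$ is empty, and that no two particles to its right are adjacent. The positive half-line is then frozen, and the wall is non-decreasing. Let $\tau_N$ be the time of the first jump of hole $N$, which is the time at which the front reaches it.

\begin{theorem}[Front fluctuations]\label{thm:front}
Let $\beta\in C^2([0,1])$ satisfy $\beta(0)=0$ and $0<\beta'\leq1$. Consider deterministic initial configurations as above that satisfy \eqref{eq:wall} and \eqref{eq:H} for labels in $[1,N]$. Let $m:=\beta(1)$, and let $f$ be the string from $0$ to $(1,m)$.
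\begin{enumerate}[i)]
\item If $f>\beta$ on $(0,1)$, then $\big(\tau_N-\gamma(N,b(N))\big)/\big(\sigma(m)N^{1/3}\big)$ converges in law to the GUE Tracy--Widom distribution.
\item If $\beta$ is linear, the same quantity converges in law to the GSE Tracy--Widom distribution, normalized as in \cite{BBCS2}.
\item If $f$ is non-degenerate and not affine, then $\kappa(f)>0$, $\nu(f)>0$, and
\begin{gather*}
N^{-3/8}\big(\tau_N-\E\tau_N\big)\ \Rightarrow\ \mathcal N\big(0,\fv\,\nu(f)\big),\\
\E\tau_N=N\cA(f)+\sum_{i=2}^Np\big(f'(\tfrac iN)\big)\big(e(i)-e(i-1)\big)-\fc\,\kappa(f)\sqrt N+o(\sqrt N).
\end{gather*}
\end{enumerate}
\end{theorem}

The three cases contain, respectively, the profiles with $\beta''>0$, $\beta''=0$ and $\beta''<0$. Suppose for instance that the gaps $X_{i+1}(0)-X_i(0)$ are independent, equal to $1$ with probability $\beta'(i/N)$ and to $2$ otherwise. The theorem then holds conditionally on the gaps. After averaging over them, case iii) gives
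\[N^{-1/2}\big(\tau_N-N\cA(f)\big)\ \Rightarrow\ \mathcal N\Big(-\fc\,\kappa(f),\ \int_0^1p(f')^2\beta'(1-\beta')\Big).\]

\subsection{Non-stationary fluctuations field}
We now let the $\eta_x(0)$ be independent Bernoulli variables with means $\rho_0(x/N)$. The profile $\rho_0$ is $C^1$, takes values in a compact subset of $(0,1)$, and satisfies $\liminf_{x\to-\infty}\rho_0(x)>1/2$. It may cross the critical density any number of times.

Let $\xi_0$ be the inverse of $x\mapsto\int_0^x(1-\rho_0)$, so that \eqref{eq:wall} holds with $\beta(y)=2y-\xi_0(y)$. By Donsker's theorem, $W_N(y):=e(Ny)/\sqrt N$ converges in law, locally uniformly, to
\[W(y):=\frac{B(\xi_0(y))}{1-\rho_0(\xi_0(y))}.\]
Here $B$ is a two-sided Brownian motion with $B(0)=0$ and variance $\rho_0(1-\rho_0)\,dx$.

Call a curve \emph{admissible} if it starts on the graph of $\beta$, stays on or above it, and is non-decreasing in both coordinates. Let $g(y,\phi)$ be the maximum of $\int\gamma(ds,d\psi)$ over admissible curves $(s,\psi)$ ending at $(y,\phi)$. The optimal curves are the backward characteristics.

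\begin{definition}[Regular points]
The point $(t,y)$ is \emph{regular} if $g(y,\phi)=t$ for some $\phi>\beta(y)$, the optimal curve is unique, and it is a non-degenerate string $f$ starting from a point $y_0$ with $\beta'(y_0)<0$. We then set $\xi_t(y):=2y-\phi$ and $\pi:=p(f')$, and for a function $h$ we define
\[Z_t[h](y):=-\frac1{\pi(y)}\Big\{\pi(y_0)h(y_0)+\int_{y_0}^yh\,d\pi+\fc\,\kappa(f)\Big\}.\]
\end{definition}

\begin{theorem}[Non-stationary fluctuations]\label{thm:clt}
Fix $t>0$ and a compact set $I$ such that $(t,y)$ is regular for all $y\in I$. Then, in probability,
\[\lim_{N\to\infty}\ \sup_{y\in I}\Big|\frac{X_{Ny}(Nt)-N\xi_t(y)}{\sqrt N}-Z_t[W_N](y)\Big|=0 .\]
\end{theorem}

When $f$ is affine, $Z_t[W](y)=-W(y_0)$, which is transport along characteristics. When $f$ has an arc, the characteristic collects the noise of the frozen region, together with the deterministic term $\fc\,\kappa(f)$.

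The hydrodynamic density $\rho_t$ is given by $1-\rho_t(\xi_t(y))=1/\partial_y\xi_t(y)$. Since $\sum_x(1-\eta_x)G(x/N)=\sum_iG(X_i/N)$, a Taylor expansion of $G$ yields the following consequence.

\begin{corollary}
Assume that $I$ is an interval, and let $G$ be smooth and supported in the interior of $\xi_t(I)$. Then
\[\frac1{\sqrt N}\Big(\sum_{x\in\Z}\eta_x(Nt)G(\tfrac xN)-N\int\rho_tG\Big)\ \Rightarrow\ -\int_IG'(\xi_t(y))\,Z_t[W](y)\,dy.\]
The limit is Gaussian, with mean $\fc\int_IG'(\xi_t(y))\,\kappa(f)\,\pi(y)^{-1}dy$, where $f$ and $\pi$ depend on $y$.
\end{corollary}

\begin{remark}
Suppose that $\rho_0'<0$ on $(-\infty,x_1)$, and that $\rho_0'>0$ and $\rho_0<1/2$ on $(x_1,\infty)$. The derivative of $\cA(f)$ in the starting point is $-\pi(y_0)\big(\sqrt{f'(y_0)}+\beta'(y_0)\big)$, and it changes sign exactly once. Every point behind the front is therefore regular. If moreover $\rho_0(-\infty)>2/3$ and $\int^\infty x\rho_0'(x)dx=\infty$, then $\kappa(f)>0$ just behind the front at all large times. Indeed, an optimal segment reaching the wall at $y$ has slope at most $\beta'(y)$ and starts in a fixed compact set. This would keep $\beta(y)-y\beta'(y)$ bounded, whereas it tends to infinity.
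\end{remark}

\section{Mapping to last passage percolation}\label{sec:mapping}

\subsection{The mapping}
Let $\tau(i,j)$ be the first time at which $X_i(t)\leq2i-j$. It vanishes outside the set
\[D:=\{(i,j):j>b(i)\},\]
whose lowest cell in column $i$ is $o_i:=(i,b(i)+1)$. Hole $i$ can jump to $2i-j$ exactly when it sits at $2i-j+1$ and hole $i-1$ is at or to the left of $2i-j-2$. Once possible, this jump remains possible until it occurs. The process can therefore be built from independent mean-one exponential variables $(\omega_z)_{z\in\Z^2}$ through
\[\tau(i,j)=\max\{\tau(i,j-1),\tau(i-1,j)\}+\omega_{(i,j)},\qquad(i,j)\in D.\]
In Theorem \ref{thm:front} there are only the columns $i\geq1$, and $\tau(0,\cdot)=0$.

Let $T(z,z')$ be the largest sum of weights along an up-right path from $z$ to $z'$, the weight of $z$ being excluded. Let $T_D(z,z')$ be the same maximum over paths contained in $D$. Maximizing paths are a.s.\ unique and are called \emph{geodesics}. The recursion gives
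\begin{equation}\label{eq:lpp}
\tau(z)=\max_a\big\{\omega_{o_a}+T_D(o_a,z)\big\},\qquad z\in D.
\end{equation}
If the wall is non-decreasing, two cells $z\leq z'$ of $D$ are always joined in $D$ by going up and then right. In particular $\tau_N=\omega_{o_1}+T_D(o_1,o_N)$ in Theorem \ref{thm:front}.

\subsection{Estimates without the wall}
We use four known facts. All slopes lie in a fixed compact subset of $(0,\infty)$.

\begin{enumerate}[(P1)]
\item For $\lambda>0$ small and \emph{any} $z\leq z'$,
\[\E\exp\big\{\lambda\big(T(z,z')-\Lambda_m(z'-z)\big)\big\}\leq C\exp\big\{C\lambda^3|z'-z|\big\}.\]
Indeed, by the identity of Rains \cite{Rains}, in the form of \cite[Proposition 2.1]{EJS}, the passage time $T$ of an $a\times a'$ rectangle satisfies $\E e^{(v-u)T}\leq(v/u)^a((1-u)/(1-v))^{a'}$ for $0<u<v<1$. It suffices to take $u=1/q(m)-\lambda/2$ and $v=u+\lambda$.

\item Let $z'-z=(n,mn)$. There is a constant $A$ such that the best path from $z$ to $z'$ staying within vertical distance $An^{2/3}$ of the segment $[z,z']$ has weight at least $\gamma(z'-z)-n^{1/3}Y$. See \cite[Theorem 4.2]{BGZ} and \cite{BSS}.

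\item In the same setting, the unconstrained geodesic deviates from $[z,z']$ by more than $rn^{2/3}$ with probability at most $Ce^{-cr}$. See \cite[Proposition 4.7]{BGZ} and \cite{BSS}.

\item Fix $m$, and let $m_n=m+O(n^{-1/3})$. Give the coordinates $(x,u)$ to the cell $z+(un,\,um_nn+w(m)n^{2/3}x)$. Then $(T-\Lambda_{m_n})/(\sigma(m)n^{1/3})$, as a function of the coordinates of its two endpoints, converges in law to $\cL$, uniformly on compact sets. For $m_n=m$ this is proved in \cite{DV}. The general case follows from \eqref{eq:shear}, by passing to subsequences along which $n^{1/3}(m_n-m)$ converges.
\end{enumerate}
Taking $\lambda=N^{-1/3}$ in (P1) and summing over pairs of cells in a box of side $O(N)$, we get for each $m$
\begin{equation}\label{eq:crude}
\Big\|\max_{z\leq z'}\big(T(z,z')-\Lambda_m(z'-z)\big)\Big\|_r\leq C_rN^{1/3}\log N .
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

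\begin{lemma}\label{lem:sup}
Let $I,I'$ be vertical segments of length at most $n^{2/3}$, in two columns at a large distance $n$. Assume that no point of $I'$ is more than $h\geq0$ above a point of $I$. Let $S$ be the maximum of $T(z,z')-\Lambda_m(z'-z)$ over $z\in I$ and $z'\in I'$. Then $\E\exp\{S/n^{1/3}\}\leq Ce^{Ch/n}$.
\end{lemma}

\begin{lemma}\label{lem:connect}
Let the wall be non-decreasing and fix $K\geq1$. Let $z,z'\in D$ be at horizontal distance $n\geq N^{1/10}$, with $[z,z']$ of slope in $[1/K,K]$. Assume that at horizontal distance $d$ from the nearer endpoint, the wall exceeds $[z,z']$ by at most $K(d^{2/3}+N^{1/20})$. Then
\[T_D(z,z')\geq\gamma(z'-z)-n^{1/3}Y-CN^{1/10}.\]
\end{lemma}

By \eqref{eq:H}, $e$ differs from its linear interpolation between two columns by at most $2N^{1/100}d^{1/2}\leq2(d^{2/3}+N^{1/25})$. Moreover, $N\beta(\cdot/N)$ exceeds its chord by at most $Cdn/N$, which is $O(d^{2/3})$ when $n=O(\ell)$. Lemma \ref{lem:connect} therefore applies to two cells of the wall whenever $\beta$ lies below its chord or $n=O(\ell)$. The condition on the wall is preserved when an endpoint is raised.

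\subsection{Recentered passage times}
Let $f$ be a non-degenerate string, and set
\[F(i):=Nf(i/N)+e(i),\qquad m_i:=f'(i/N).\]
We define, up to an additive constant,
\[\Phi(i,j):=\sum_{k\leq i}\Lambda_{m_k}\big(1,F(k)-F(k-1)\big)+p(m_i)\big(j-F(i)\big),\]
and we let $\bT(z,z'):=T_D(z,z')-\Phi(z')+\Phi(z)$. We call $j-F(i)$ the \emph{height} of $(i,j)$.

Take cells $z,z'$ of heights $x,x'$ in columns $a$ and $a'=a+n$, and let $\bar m\in[m_{a'},m_a]$. Then
\begin{multline}\label{eq:calib}
\Lambda_{\bar m}(z'-z)-\Phi(z')+\Phi(z)=\sum_{k=a+1}^{a'}\frac{(\sqrt{\bar m}-\sqrt{m_k})^2}{\sqrt{\bar m}}\\
-\big(p(\bar m)-p(m_a)\big)x-\big(p(m_{a'})-p(\bar m)\big)x'+O\big(N^{-99/100}n^{3/2}\big).
\end{multline}
To see this, write $F(k)-F(k-1)=m_k+O(1/N)+e(k)-e(k-1)$, use \eqref{eq:tangent}, and sum by parts in the term containing $e$, recalling that $p(m_k)$ varies by $O(n/N)$. The coefficients of $x$ and $x'$ are non-positive. When $n=O(\ell)$, the sum is $O(N^{1/4})$ and the error term is $o(N^{1/4})$.

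\subsection{Passage times along the wall}
We say that the columns of an interval \emph{lie on an arc} if the following conditions hold:
\begin{itemize}
\item they belong to $NJ$, where $J$ is a fixed compact interval on which $\beta'>0$ and $\beta''<0$;
\item on these columns, \eqref{eq:H} holds, the wall is non-decreasing, and it is within $N^{1/30}$ of $F=N\beta(\cdot/N)+e$.
\end{itemize}
The tolerance $N^{1/30}$ will allow us to replace a wall by its running maximum. On an arc we recenter with $f=\beta$, and set
\[V(a,a'):=\bT(o_a,o_{a'}).\]
The next two propositions are proved in Section \ref{sec:wall}.

\begin{proposition}[Scaling limit on the wall]\label{prop:limit}
Consider either of the following situations.
\begin{enumerate}[a)]
\item The setting of Theorem \ref{thm:front} ii), with $a=1$, $n=N-1$ and $\theta=0$.
\item Columns $[a,a+n]$ on an arc, with $a=Ns+O(\ell)$ and $n=L\ell$ for fixed $s$ and $L$. In this case $m=\beta'(s)$ and $\theta=|\beta''(s)|L^{4/3}/(2w(m))$.
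\end{enumerate}
Then $\big(T_D(o_a,o_{a+n})-\gamma(o_{a+n}-o_a)\big)/\big(\sigma(m)n^{1/3}\big)\Rightarrow\cL_\theta$. The variable $\cL_\theta$ is finite, and its support is unbounded above.
\end{proposition}

\begin{proposition}[Long arcs]\label{prop:arc}
Let the columns $[a,a']$ lie on an arc, with $a'-a\geq\ell$.
\begin{enumerate}[a)]
\item The supremum of $\bT(z,z')$ over all $z,z'\in D$ in columns $a$ and $a'$ is at most $V(a,a')+N^{1/4}Y$.
\item With $V=V(a,a')$, we have $\|V-\E V\|_r\leq C_rN^{3/8}$. If $a/N\to s$ and $a'/N\to s'$, then
\[\frac{\E V}{\sqrt N}\to-\fc\int_s^{s'}p(\beta')|\beta''|^{1/2},\qquad\frac{V-\E V}{N^{3/8}}\Rightarrow\mathcal N\Big(0,\fv\int_s^{s'}p(\beta')q(\beta')^{3/2}|\beta''|^{1/4}\Big).\]
\end{enumerate}
\end{proposition}

Since b) holds along every sequence of walls and of intervals, the asymptotics of $\E V$ are uniform in both.

\section{Proof of Theorems \ref{thm:front} and \ref{thm:clt}}\label{sec:proofs}

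\subsection{Decomposition along a string}

\begin{lemma}\label{lem:decomp}
Fix $K$. Let $f$ be a string on $[a/N,a'/N]\subset[-K,K]$ with $1/K\leq f'\leq K$. Assume that it has at most $K$ arcs, all contained in a fixed compact set on which $\beta''<0$, and that its affine pieces have length at least $1/K$. Assume \eqref{eq:H}, and consider a non-decreasing wall that is at most $F+N^{1/30}$ everywhere and within $N^{1/30}$ of $F$ on the arcs.

Let $z,z'\in D$ be cells in columns $a,a'$ with heights $O(N^{1/30})$, equal to $o_a$ or $o_{a'}$ if their column is on an arc. Then
\begin{equation}\label{eq:decomp}
T_D(z,z')=N\cA(f)+\sum_{k=a+1}^{a'}p(m_k)\big(e(k)-e(k-1)\big)+\sum V+R,
\end{equation}
where $\sum V$ runs over the arcs with at least $\ell$ columns, and $\|R\|_r\leq C_rN^{1/3}\log N$.
\end{lemma}

\begin{proof}
The first two terms equal $\Phi(z')-\Phi(z)+O(N^{1/30})$, so we must compare $\bT(z,z')$ with $\sum V$.

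For the upper bound, cut the geodesic at the columns where arcs begin or end. On an affine piece of slope $m$, the increment of $\Phi$ is $\Lambda_m+O(1)$, and \eqref{eq:crude} applies. On an arc shorter than $\ell$, heights are at least $-N^{1/30}$. Thus \eqref{eq:calib} gives $\bT\leq T-\Lambda_{\bar m}+CN^{1/4}$, and \eqref{eq:crude} applies again. On the other arcs we use Proposition \ref{prop:arc} a).

For the lower bound, force the path through the lowest cell of each of these columns. The long arcs contribute $\sum V$. Each other piece contributes at least $-N^{1/3}Y$, by Lemma \ref{lem:connect}, \eqref{eq:tangent} and \eqref{eq:calib}. For a piece of fewer than $N^{1/10}$ columns, the bound $T_D\geq0$ is enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front}}
The weight $\omega_{o_1}$ is negligible, so we consider $T_D(o_1,o_N)$.

\emph{Case i).} Since $T_D\leq T$, (P4) shows that every limit point is stochastically dominated by the GUE law. Conversely, let $z,z'$ be the points of the segment $[o_1,o_N]$ in columns $\delta N$ and $(1-\delta)N$. Between columns $\delta N/2$ and $(1-\delta/2)N$, the wall is below this segment by a distance of order $N$. By (P3), $T_D(z,z')=T(z,z')$ with probability tending to one. By Lemma \ref{lem:connect}, each of $T_D(o_1,z)$ and $T_D(z',o_N)$ is at least the corresponding value of $\gamma$ minus $(\delta N)^{1/3}Y$. We conclude by applying (P4) to $T(z,z')$ and letting $\delta\to0$.

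\emph{Case ii).} By Proposition \ref{prop:limit}, the limit is $\cL_0$, whatever the slope and the remainder $e$. To identify it, take $b(i)=i$. Then $\tau_N$ is the last passage time from $(1,1)$ to $(N,N)$ in a half-quadrant with mean-one exponential weights, diagonal included. By \cite[Theorem 1.4]{BBCS2}, $(\tau_N-4N)/(2^{4/3}N^{1/3})$ converges to the GSE law. Since $\sigma(1)=2^{4/3}$, this is the law of $\cL_0$.

\emph{Case iii).} Apply Lemma \ref{lem:decomp} to $o_1$ and $o_N$. The remainder is $o(N^{3/8})$ in $L^2$, and different arcs use disjoint sets of weights. Both statements then follow from Proposition \ref{prop:arc} b). \qed

\subsection{Proof of Theorem \ref{thm:clt}}
We condition on an initial configuration satisfying \eqref{eq:H} for $|i|\leq KN$. Since $\beta(-\infty)=+\infty$, for $K$ large no relevant path starts to the left of column $-KN$, with probability tending to one. Fix a regular point $(t,y)$, with its data $\phi$, $y_0$, $f$, $\pi$. By compactness, it is enough to work in an arbitrarily small neighborhood of $y$.

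\medskip\noindent{\bf Step 1: nearby strings.} Cover the arcs of $f$ by the interiors of finitely many disjoint compact intervals of $(y_0,y)$ on which $\beta'>0>\beta''$. Strings and their derivatives depend continuously on their endpoints. Since $\beta'(y_0)<0<f'(y_0)$ and $\phi>\beta(y)$, a string $\tilde f$ with nearby endpoints touches $\beta$ only at its starting point and inside these intervals. In each of them it has at most one arc, determined by the values of $\tilde f'$ at the ends of the interval. Hence these strings satisfy the assumptions of Lemma \ref{lem:decomp} uniformly, and $\kappa(\tilde f)$ is continuous in the endpoints.

Let $\tilde f$ be such a string, ending at $(\tilde y,\tilde\phi)$, and let $\tilde\pi=p(\tilde f')$. For any admissible curve $(s,\psi)$ with the same starting point, ending at $(\tilde y,\phi')$, we have
\begin{equation}\label{eq:macro}
\int\gamma(ds,d\psi)\leq\int\Lambda_{\tilde f'(s)}(ds,d\psi)=\cA(\tilde f)+\tilde\pi(\tilde y)(\phi'-\tilde\phi)-\int(\psi-\tilde f)\,d\tilde\pi .
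\end{equation}
The last integral is non-negative, because $\tilde\pi$ increases only where $\tilde f=\beta$. So $\tilde f$ is optimal among curves with its endpoints. Applying \eqref{eq:macro} to two strings, in both directions, also gives $\partial_{\tilde\phi}\cA(\tilde f)=\tilde\pi(\tilde y)$.

\medskip\noindent{\bf Step 2: fixed starting point.} Let $a/N$ be close to $y_0$, and let $z=(i,j)$ with $z/N$ close to $(y,\phi)$. Let $\tilde f$ be the string from $a/N$ to $(i/N,(j-e(i))/N)$, and define $F$ from it. Paths are non-decreasing, so $T_D(o_a,z)$ does not change if the wall is replaced by
\[b^a(k):=\max_{a\leq k'\leq k}b(k').\]
We have $b\leq F$, with equality on the arcs. By \eqref{eq:H} and $\tilde f'\geq c$, we also have $F(k')\leq F(k)+CN^{1/50}$ for $k'\leq k$. Thus $b^a$ satisfies the assumptions of Lemma \ref{lem:decomp}.

There are polynomially many pairs $(a,z)$, and Lemma \ref{lem:decomp} and Proposition \ref{prop:arc} control all moments. Summing by parts in \eqref{eq:decomp}, we obtain
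\begin{equation}\label{eq:expansion}
T_D(o_a,z)=N\cA(\tilde f)+\sqrt N\Big\{\tilde\pi(\tfrac iN)W_N(\tfrac iN)-\tilde\pi(\tfrac aN)W_N(\tfrac aN)-\int W_N\,d\tilde\pi-\fc\,\kappa(\tilde f)+o(1)\Big\},
\end{equation}
where $o(1)$ vanishes in probability, uniformly in $(a,z)$.

\medskip\noindent{\bf Step 3: localization.} On bounded sets, $\gamma$ is uniformly approximated by a minimum of finitely many $\Lambda_m$. By \eqref{eq:crude}, with probability tending to one, $T(z,z')\leq\gamma(z'-z)+o(N)$ for all relevant pairs.

On these events, consider maximizing paths in \eqref{eq:lpp} whose rescaled endpoints tend to $(y,\phi)$. A subsequence converges to an admissible curve. For every partition of this curve, the sum of $\gamma$ over the increments is at least $\liminf\tau(z)/N$, which is at least $t$ by \eqref{eq:expansion}. The curve is therefore optimal, and so it is $f$.

Consequently, for each $\varepsilon>0$ there is a neighborhood $\mathcal U$ of $(y,\phi)$, of diameter at most $\varepsilon$, with the following property. With probability tending to one, for all $z\in N\mathcal U$ the maximum in \eqref{eq:lpp} is attained at some $a$ with $|a-Ny_0|\leq\varepsilon N$. By the same argument, optimal curves ending in $\mathcal U$ start within $\varepsilon$ of $y_0$. By Step 1, $g$ is then Lipschitz on $\mathcal U$, with slope at least $1$ in its second variable. For $y'$ near $y$, the equation $g(y',\cdot)=t$ thus has a unique solution $\phi_t(y')$, which is Lipschitz in $y'$.

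\medskip\noindent{\bf Step 4: conclusion.} Take $z=(i,j)$ with $i/N$ near $y$ and $j=N\phi_t(i/N)+u\sqrt N$, where $u$ is bounded. Let $f_a$ be the string from $a/N$ to $(i/N,\phi_t(i/N))$. By Step 1,
\[N\cA(\tilde f)=N\cA(f_a)+\sqrt N\big(\pi(y)+o_\varepsilon(1)\big)\big(u-W_N(\tfrac iN)\big),\]
and by Step 3, $\max_aN\cA(f_a)=Nt+O(1)$. The functions $W_N$ are tight for the uniform topology, with a continuous limit. Maximizing \eqref{eq:expansion} over $a$ therefore gives
\[\frac{\tau(z)-Nt}{\sqrt N}=\pi(y)\big(u+Z_t[W_N](y)\big)+o(1).\]
The error vanishes in probability, uniformly in $z$, as $N\to\infty$ and then $\varepsilon\to0$. By Step 1, $Z_t[W_N](y')-Z_t[W_N](y)$ vanishes in the same sense for regular $y'$ near $y$. Since $\tau(i,\cdot)$ is non-decreasing and $X_i(Nt)=2i-\max\{j:\tau(i,j)\leq Nt\}$, the theorem follows. \qed

\section{Passage times along the wall}\label{sec:wall}

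\subsection{Proof of Proposition \ref{prop:limit}}
We use the coordinates of (P4) attached to the segment $[o_a,o_{a+n}]$, whose slope is $m+O(n^{-1/3})$. By \eqref{eq:H}, $e$ varies by $o(n^{2/3})$ over these columns. In these coordinates the wall thus converges uniformly to $\theta u(1-u)$. Let $\Theta_N$ be the variable in the statement. It is tight, by (P1) and Lemma \ref{lem:connect}.

\medskip\noindent{\bf Upper bound.} Let $\Gamma$ be the unconstrained geodesic between the points of coordinates $(M,0)$ and $(M,1)$, with $M$ large. By (P3), with probability at least $1-Ce^{-cM}$ it stays between $M/2$ and $2M$, and hence inside $D$. The geodesic for $T_D(o_a,o_{a+n})$ cannot then pass above $\Gamma$, because the corresponding portion could be replaced by a portion of $\Gamma$.

Cut this geodesic at the times $r/k$. Its coordinates $x_r$ lie between $\theta\frac rk(1-\frac rk)-\alpha$ and $2M$. Using (P4) and letting $M\to\infty$, every limit point of $\Theta_N$ is stochastically dominated by $U_k(\theta,\alpha)$. It is therefore dominated by $\cL_\theta$. In particular $-\infty<\cL_\theta\leq\cL(0,0;0,1)$.

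\medskip\noindent{\bf Lower bound.} Fix a small $\delta$ and let $h=\delta^{2/3}$. Let $z,z'$ be the cells at times $\delta$ and $1-\delta$ with coordinate $\theta\delta(1-\delta)+h$. By Lemma \ref{lem:connect} and \eqref{eq:tangent},
\begin{equation}\label{eq:middle}
\Theta_N\geq\frac{T_D(z,z')-\gamma(z'-z)}{\sigma(m)n^{1/3}}-\delta^{1/3}Y.
\end{equation}
In the coordinates attached to $[z,z']$, the wall converges to $\theta(1-2\delta)^{4/3}u(1-u)-h(1-2\delta)^{-2/3}$, which is at most $\theta u(1-u)-h$.

Consider the $k$ unconstrained geodesics joining the consecutive points of the curve $\theta u(1-u)-h/2$ at the times $r/k$. For large $k$, by (P3), they all lie in $D$ with probability at least $1-Cke^{-chk^{2/3}}$. Geodesics are ordered like their endpoints. On this event, every geodesic between higher points of two consecutive such columns therefore lies in $D$ as well, so $T_D=T$ for all these pairs.

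We maximize over the intermediate points in a compact set, apply (P4), and enlarge the compact set. Since $U_k(\theta,h/2)\geq\cL_\theta$, letting $k\to\infty$ shows that every limit point of the fraction in \eqref{eq:middle} stochastically dominates $(1-2\delta)^{1/3}\cL_\theta$. Letting $\delta\to0$ proves the convergence.

\medskip\noindent{\bf Support.} Force the path through $k+1$ equally spaced points of coordinate $\theta+1$ between times $1/4$ and $3/4$. The $k+2$ resulting passage times use disjoint weights. By Lemma \ref{lem:connect}, the first and the last each contribute at least $-C$ to $\Theta_N$ with probability at least $1/2$. For large $k$, by (P3) and (P4), each of the others contributes at least $(2k)^{-1/3}$ with probability bounded away from zero. Hence $\P(\cL_\theta\geq k(2k)^{-1/3}-2C)>0$ for all large $k$. \qed

\subsection{Proof of Proposition \ref{prop:arc} a)}
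Choose columns $a=a_0<\dots<a_K=a'$ with gaps in $[\ell,2\ell]$. Block $j$ consists of the columns $[a_{j-1},a_j]$. In this proof we shorten $o_{a_j}$ to $o^j$, and write $V_j=V(a_{j-1},a_j)$.

\medskip\noindent{\bf Step 1: one block.} We claim that for all $z,z'\in D$ in columns $a_{j-1},a_j$, with heights $x,x'$,
\begin{equation}\label{eq:block}
\bT(z,z')\leq N^{1/4}\Big(Y_j-c_0\frac{x+x'}{\sqrt N}\Big),
\end{equation}
where $c_0>0$ and $Y_j$ depends only on the weights of block $j$.

Apply \eqref{eq:calib} with $\bar m$ the slope of $\beta$ at the middle of the block. Since $\beta''<0$, the coefficients of $x$ and $x'$ are at most $-2c_0N^{-1/4}$ for some $c_0>0$. Cut the two columns into segments of length $\sqrt N$, indexed upwards from the wall by $u,v\geq0$. Let $S_{uv}$ be the corresponding maxima from Lemma \ref{lem:sup}. Then \eqref{eq:block} holds with
\[Y_j=C+\sup_{u,v}\big(N^{-1/4}S_{uv}-c_0(u+v)\big)^+.\]
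Lemma \ref{lem:sup} gives $\E e^{cY_j}\leq C\sum_{u,v}\exp\{CvN^{-1/4}-c(u+v)\}\leq C$, which proves the claim.

By Lemma \ref{lem:connect}, \eqref{eq:tangent} and \eqref{eq:calib}, we may enlarge $Y_j$ so that $V_j\geq-N^{1/4}Y_j$ also holds. The variables $Y_j$ with indices of a given parity are independent. By the Cauchy--Schwarz inequality, we can therefore fix $\lambda>0$ and then a large $H$ so that, for every set $Q$ of indices,
\begin{equation}\label{eq:drift}
\E\exp\Big\{\lambda\sum_{j\in Q}\zeta_j\Big\}\leq e^{-|Q|},\qquad\text{where }\ \zeta_j:=2Y_j+1-c_0H.
\end{equation}
Let $u^j$ be the cell of height $H\sqrt N$ in column $a_j$. Using Lemma \ref{lem:connect} again, both $\bT(o^{j-1},u^j)$ and $\bT(u^{j-1},o^j)$ are at least $-N^{1/4}Y_j'$.

\medskip\noindent{\bf Step 2: bringing the endpoints to the wall.} If $K=1$, Step 1 gives the result. Otherwise, take a geodesic between arbitrary cells $z_0$ and $z_K$ of the extreme columns, and let $z_j$ be one of its cells in column $a_j$. Call $j\in\{1,\dots,K-1\}$ \emph{low} if $z_j$ is not above $u^j$, and \emph{high} otherwise. If $j-1$ or $j$ is high, \eqref{eq:block} gives
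\[\bT(z_{j-1},z_j)-V_j\leq N^{1/4}\zeta_j.\]
If no index is low, then $\bT(z_0,z_K)-V(a,a')\leq N^{1/4}\sum_{j\leq K}\zeta_j$, because $V(a,a')\geq\sum_jV_j$.

Otherwise, let $k$ and $k'$ be the first and last low indices. A path from $z_{k-1}$ to $z_k$ must meet a path from $o^{k-1}$ to $u^k$. Exchanging the two paths at a common cell yields
\[\bT(z_{k-1},z_k)+\bT(o^{k-1},u^k)\leq\bT(o^{k-1},z_k)+\bT(z_{k-1},u^k).\]
By Step 1, and by the same argument in block $k'+1$, we get
\begin{align*}
\bT(z_{k-1},z_k)&\leq\bT(o^{k-1},z_k)+N^{1/4}(Y_k+Y_k'),\\
\bT(z_{k'},z_{k'+1})&\leq\bT(z_{k'},o^{k'+1})+N^{1/4}(Y_{k'+1}+Y'_{k'+1}).
\end{align*}
We bound $V(a,a')$ from below by the path through $o^0,\dots,o^{k-1},z_k,\dots,z_{k'},o^{k'+1},\dots,o^K$. This gives
\[\frac{\bT(z_0,z_K)-V(a,a')}{N^{1/4}}\leq\max_k\Big\{\sum_{j<k}\zeta_j+Y_k+Y_k'\Big\}+\max_k\Big\{\sum_{j>k}\zeta_j+Y_k+Y_k'\Big\}.\]
Neither bound depends on $z_0$ or $z_K$. By \eqref{eq:drift}, H\"older's inequality and a summation over $k$, their positive parts have an exponential moment bounded uniformly in $K$. \qed

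\subsection{Approximate additivity}

\begin{lemma}\label{lem:add}
Let $a_0<\dots<a_K$ be columns on an arc, with gaps at least $\ell$. The variables $V(a_{j-1},a_j)$ are independent, and $R:=V(a_0,a_K)-\sum_jV(a_{j-1},a_j)$ satisfies
\[R\geq0,\qquad\E R\leq CKN^{1/4},\qquad\|R-\E R\|_r\leq C_r\sqrt KN^{1/4}.\]
\end{lemma}

\begin{proof}
A path in $D$ ending at $o_a$ uses no other cell of column $a$, and a path starting at $o_a$ does not count its weight. Passage times over non-overlapping intervals are therefore independent.

For $K=2$, concatenation gives $R\geq0$. Cutting the geodesic in column $a_1$ and applying Proposition \ref{prop:arc} a) on each side gives $R\leq N^{1/4}Y$.

For general $K$, split the blocks in two groups of nearly equal number, and iterate. This writes $R$ as a sum of $K-1$ errors of the previous type. Generation $h\leq\log_2K$ contains at most $2^h$ of them, and they are independent. By Rosenthal's inequality, their centered sum has $L^r$ norm at most $C_r2^{h/2}N^{1/4}$. It remains to sum over $h$.
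\end{proof}

Taking gaps in $[\ell,2\ell]$, we deduce that for $V=V(a,a+L\ell)$ and $L\geq1$,
\begin{equation}\label{eq:moments}
|\E V|\leq CLN^{1/4},\qquad\|V-\E V\|_r\leq C_r\sqrt LN^{1/4}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:constants}}
Fix any arc and a point $s$ in its interior. Write $m=\beta'(s)$, $\sigma=\sigma(m)$ and $\theta_L=|\beta''(s)|L^{4/3}/(2w(m))$. Let $a=Ns+O(\ell)$ and $n=L\ell$.

Apply \eqref{eq:calib} with $\bar m$ the slope of the chord of $\beta$ over this block. By \eqref{eq:tangent} and the identity $w(m)^2=4m^{3/2}\sigma$,
\[\gamma(o_{a+n}-o_a)-\Phi(o_{a+n})+\Phi(o_a)=\frac{\beta''(s)^2n^3}{48m^{3/2}N^2}+o(N^{1/4})=\sigma n^{1/3}\frac{\theta_L^2}3+o(N^{1/4}).\]
Proposition \ref{prop:limit} now gives
\begin{equation}\label{eq:blocklimit}
N^{-1/4}V(a,a+L\ell)\ \Rightarrow\ \Xi_L:=\sigma L^{1/3}\big(\cL_{\theta_L}+\theta_L^2/3\big),
\end{equation}
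and all moments converge by \eqref{eq:moments}. Let $\mu(L)$ and $\varsigma(L)$ be the mean and the standard deviation of $\Xi_L$.

\medskip\noindent{\bf Step 1: existence of the limits.} Cut a block of length $L'\ell$ into blocks of length $L\ell$, except for a last one of length less than $2L\ell$. Apply Lemma \ref{lem:add}, and let $N\to\infty$ and then $L'\to\infty$. We find
\[\limsup_{L'\to\infty}\Big|\frac{\mu(L')}{L'}-\frac{\mu(L)}L\Big|\leq\frac CL,\qquad\limsup_{L'\to\infty}\Big|\frac{\varsigma(L')}{\sqrt{L'}}-\frac{\varsigma(L)}{\sqrt L}\Big|\leq\frac C{\sqrt L}.\]
Both ratios thus converge, which means that $\fc$ and $\fv$ exist and are finite. Since $\sigma(2w)^{-1/2}=p/2$ and $\sigma^2(2w)^{-1/4}=pq^{3/2}/\sqrt2$, we obtain more precisely
\begin{equation}\label{eq:rates}
\big|\mu(L)+\fc\,p(m)|\beta''(s)|^{1/2}L\big|\leq C,\qquad\Big|\varsigma(L)-\big(\fv\,p(m)q(m)^{3/2}|\beta''(s)|^{1/4}L\big)^{1/2}\Big|\leq C.
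\end{equation}

\medskip\noindent{\bf Step 2: $\fv>0$.} Let $L$ be an integer, and cut $V=V(a,a+L\ell)$ into blocks $V_1,\dots,V_L$ of length $\ell$. Let $\mathcal F_j$ be generated by the weights on which $V_j$ depends. Let $V^-$ and $V^+$ be the passage times over the columns to the left and to the right of block $j$.

Then $V\geq V^-+V_j+V^+$, the variables $V^\pm$ are independent of $\mathcal F_j$, and $\E V\leq\E V^-+\E V^++C_1N^{1/4}$ by Lemma \ref{lem:add}. Here $C_1$ does not depend on $L$ or $j$. Hence
\[\E[V\mid\mathcal F_j]-\E V\geq V_j-C_1N^{1/4}.\]
The $\mathcal F_j$ are independent, so $\Var V\geq\sum_j\Var\E[V\mid\mathcal F_j]$. Letting $N\to\infty$ gives $\varsigma(L)^2\geq L\,\P(\Xi_1>C_1+1)$. This probability is positive by Proposition \ref{prop:limit}.

\medskip\noindent{\bf Step 3: $\fc>0$.} In the definition of $U_k(\theta,\alpha)$, write $x_r=h_r+y_r$, with $h_r=\theta\frac rk(1-\frac rk)$ and $y_r\geq-\alpha$. In each of the $k$ independent time intervals, apply the translation and the shear \eqref{eq:shear} that straighten $h$. This shows that $U_k(\theta,\alpha)$ has the law of
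\[\sup_y\Big\{\sum_{r}\cL\big(y_{r-1},\tfrac{r-1}k;y_r,\tfrac rk\big)-2k\sum_r(h_r-h_{r-1})(y_r-y_{r-1})\Big\}-k\sum_r(h_r-h_{r-1})^2.\]
The first sum is at most $\cL(0,0;0,1)$. After a summation by parts, the second term, with its sign, equals $-4\theta k^{-1}\sum_ry_r\leq4\theta\alpha$. The last term tends to $-\theta^2/3$ as $k\to\infty$. Therefore $\cL_\theta+\theta^2/3$ is stochastically dominated by $\cL(0,0;0,1)$, and $\E\,\Xi_L^+\leq CL^{1/3}$.

On the other hand, $\Xi_L$ has variance at least $cL$ by Step 2, and fourth central moment at most $CL^2$ by \eqref{eq:moments}. H\"older's inequality gives $\E(\Xi_L-\mu(L))^+\geq c\sqrt L$. The two bounds are compatible only if $\mu(L)\to-\infty$. By \eqref{eq:rates}, this forces $\fc>0$. \qed

\subsection{Proof of Proposition \ref{prop:arc} b)}
The moment bound is \eqref{eq:moments}, which also settles the case $s=s'$. Assume that $s<s'$, fix $L\geq1$, and let $n=L\ell$.

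Given a residue modulo $n$, cut $[a,a']$ at the columns with this residue that are at distance at least $\ell$ from both ends. This produces $O(N^{1/4}/L)$ blocks $V_j$. By Lemma \ref{lem:add},
\begin{equation}\label{eq:bernstein}
\Big|\E V-\sum_j\E V_j\Big|\leq\frac{C\sqrt N}L,\qquad\Big\|V-\E V-\sum_j(V_j-\E V_j)\Big\|_2\leq\frac{CN^{3/8}}{\sqrt L}.
\end{equation}
The two end blocks are negligible as $N\to\infty$. We average over the residue, and write $V^u=N^{-1/4}V(Nu,Nu+n)$, with $V^u=0$ if this block is not contained in $[a,a']$. This gives
\[\frac{\E V}{\sqrt N}=\int_s^{s'}\frac{\E V^u}L\,du+O(L^{-1})+o(1),\qquad\frac{\Var V}{N^{3/4}}=\int_s^{s'}\frac{\Var V^u}L\,du+O(L^{-1/2})+o(1).\]
The integrands are bounded by \eqref{eq:moments}, and they converge for each $u\in(s,s')$ by \eqref{eq:blocklimit}. Letting $N\to\infty$ and then $L\to\infty$, and using \eqref{eq:rates}, we obtain the announced mean and variance.

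Finally, for fixed $L$ and a fixed residue, the variables $N^{-1/4}(V_j-\E V_j)$ are independent and have bounded fourth moments. By Lyapunov's theorem, every limit point of $N^{-3/8}\sum_j(V_j-\E V_j)$ is a centered Gaussian variable. By \eqref{eq:bernstein}, this sum is within $CL^{-1/2}$ of $N^{-3/8}(V-\E V)$ in $L^2$. Letting $L\to\infty$ completes the proof. \qed

\appendix
\section{Auxiliary estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:sup}}
Let $(z,z')$ realize $S$. It depends only on the weights in the columns from that of $I$ to that of $I'$. Let $z_-$ be the bottom of $I$ shifted by $-(n,mn)$, and let $z_+$ be the top of $I'$ shifted by $(n,mn)$. With $e_1=(1,0)$,
\[T(z_-,z_+)\geq T(z_-,z-e_1)+T(z,z')+T(z'+e_1,z_+).\]
Given the weights of those columns, the two outer terms are ordinary passage times, in directions of slope $m+O(n^{-1/3})$. By (P2) and \eqref{eq:tangent}, each has mean at least $\Lambda_m-Cn^{1/3}$, where $\Lambda_m$ is evaluated on its displacement. The conditional Jensen inequality yields
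\[\E\exp\{S/n^{1/3}\}\leq C\,\E\exp\big\{n^{-1/3}\big(T(z_-,z_+)-\Lambda_m(z_+-z_-)\big)\big\}.\]
Since $|z_+-z_-|\leq C(n+h)$, we conclude by (P1). \qed

\subsection{Proof of Lemma \ref{lem:connect}}
If $n\leq4N^{1/10}$, the bound $T_D\geq0$ suffices. Otherwise, let $m$ be the slope of $[z,z']$, let $n_r=2^{-r}n$, and let $r_0$ be the last index with $n_r\geq N^{1/10}$.

For $1\leq r\leq r_0$, mark the cell at horizontal distance $n_r$ from $z$ that lies $K'n_r^{2/3}$ above $[z,z']$. Do the same from $z'$. The two cells with $r=1$ coincide. Since $N^{1/20}\leq n_r^{2/3}$, we can choose the constant $K'$ so large that the tube of (P2) between any two consecutive marked cells is contained in $D$.

A step between indices $r$ and $r+1$ has slope $m+O(n_r^{-1/3})$. By (P2) and \eqref{eq:tangent}, its passage time in $D$ is at least $\Lambda_m-n_r^{1/3}Y_r$. The steps from $z$ to the first marked cell, and from the last marked cell to $z'$, are possible in $D$ because the wall is non-decreasing. Their weights are non-negative, hence at least $\Lambda_m-CN^{1/10}$.

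The values of $\Lambda_m$ add up to $\Lambda_m(z'-z)=\gamma(z'-z)$. Finally, by Jensen's inequality, $\sum_r2^{-r/3}Y_r$ has a bounded exponential moment. \qed

\end{document}
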